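\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sof}{\mathrm{sof}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\bet}{\mathrm{bet}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\audit}{\mathrm{audit}}
\newcommand{\eps}{\varepsilon}

\title{The Minmax of a Repeated Game with\\ Private Monitoring is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that no algorithm can approximate the minmax level of a player in a finite repeated game with private monitoring. The result holds for three players, the least number for which signals affect this level, and it rules out any effective solution to the open problem of characterizing individually rational payoffs in such games. A repeated game has no state in which a computation could be recorded. We let the strategy profile serve as the state, which resembles the strategy space semantics of Huang and van der Meyden. Two players store permutations in their strategies, and the third, who knows these strategies, audits them. In this way, the sofic value of any subgroup test is realized exactly as the value of a game. Consequences for equilibrium payoffs are also derived.
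\end{abstract}

\section{Introduction}

When the same agents meet repeatedly, cooperation can be sustained by the threat that an agent who misbehaves will be punished by the others. The lowest long-run payoff to which they can hold this agent is its \emph{minmax level}. No equilibrium gives the agent less, and folk theorems describe equilibrium payoffs in terms of this level \cite{FM}. If all actions are observed, it equals the minmax level of the one-shot game. In many distributed and economic settings, however, an agent receives only a \emph{private signal} about what the others have done.

Signals change the problem once there are three players, because two punishers may use their past signals to correlate their actions in secret. Gossner and Tomala \cite{GT} gave an entropy formula for the resulting level in a class of games where the punishers observe each other's actions. Gossner and H\"orner \cite{GH} determined the signal structures under which the one-shot level remains correct for all payoffs. Renault and Tomala \cite{RT04} characterized the equilibrium payoffs when a mediator is available. For arbitrary signals and no mediator, characterizing the minmax level has remained an open problem (see \cite{GH,RT11}). On the computational side, the three-player level is NP-hard to approximate even in the one-shot case \cite{Myth}. To our knowledge, no undecidability result was known for it.

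We show that the problem has no effective solution. \emph{Approximating the minmax level of a finite three-player repeated game with signals is Turing equivalent to the halting problem.} In particular, no algorithm takes a game with integer payoffs and returns its minmax level to within~$1$. The same holds for a player's lowest equilibrium payoff as the discount factor tends to~$1$.

The obstacle to such a result is that a repeated game has no state. Payoffs and signals depend only on the current actions, so the rules cannot compare what happens at two different times. We overcome this by treating the strategies as the state. This resembles the epistemic strategy logic of Huang and van der Meyden \cite{HvdM}, who make the agents' strategies components of the global state. They use this in two ways that have parallels here. First, it expresses what an agent could deduce if it knew the strategies of others. Second, in their EXPSPACE lower bound, a strategy holds an address, by means of which distant positions of a run are compared.

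In a repeated game the strategy profile is the only thing that persists from stage to stage, and we use it in both ways. The strategies of the two punishers hold, for each stage, a tuple of addresses of earlier stages. The punished player replies to these strategies, and so knows the addresses. We arrange that it can profit from this knowledge unless the addresses fit together into permutations. The payoff then measures local statistics of the permutations. Bowen, Chapman, Lubotzky and Vidick \cite{AL1,AL2}, in refuting the Aldous--Lyons conjecture, proved that the optimum of such statistics cannot be approximated. Our main technical result is that every such optimum is exactly the value of a game. It also yields undecidability of the threshold problem from the domino problem alone.

Section~\ref{sec:games} defines repeated games and their strategy space. Section~\ref{sec:store} develops the encoding of permutations in strategies. Section~\ref{sec:compute} proves the encoding correct and derives the computability results. Related work and remaining questions are taken up in Section~\ref{sec:concl}.

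\section{Repeated Games with Signals}\label{sec:games}

We write $[N]$ for $\{1,\ldots,N\}$, and $\mathbf 1[P]$ for the truth value, $0$ or $1$, of a statement $P$. A \emph{sign} is an element of $\{-1,1\}$.

There are three players, $0$, $1$ and $2$. Players $1$ and $2$ form the \emph{team}. A \emph{game} is a tuple $\Gamma=\langle\{A_i\},\{Z_i\},Q,g\rangle$, where
\begin{enumerate}
\item $A_i$ is a finite nonempty set of actions of player $i$, and $A=A_0\times A_1\times A_2$;
\item $Z_i$ is a finite nonempty set of signals of player $i$;
\item $Q$ maps each element of $A$ to a rational probability distribution on $Z_0\times Z_1\times Z_2$;
\item $g:A\to\mathbb Q$ is the payoff to the team, and $-g$ is the payoff to player $0$.
\end{enumerate}
At each stage $s=1,2,\ldots$ the players choose actions simultaneously. A triple of signals is then drawn according to $Q$, and each player is told its own signal. Payoffs are not otherwise observed. A \emph{strategy} maps a player's past actions and signals to a distribution on its actions. The players randomize independently.

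Write $\sigma=(\sigma_1,\sigma_2)$ for a pair of strategies of the team, $\tau$ for a strategy of player $0$, and $g_s$ for the payoff at stage $s$. Define
\[
v_N(\Gamma)=\max_\sigma\min_\tau\ \frac1N\sum_{s=1}^N\E_{\sigma,\tau}\,g_s,
\qquad v(\Gamma)=\sup_N v_N(\Gamma).
\]
After $M$ stages the team can discard its observations and start again, so $(M+N)v_{M+N}\ge Mv_M+Nv_N$. By Fekete's lemma, $v(\Gamma)=\lim_N v_N(\Gamma)$. We call $v(\Gamma)$ the \emph{value}. The minmax level of player $0$ is $-v(\Gamma)$. With a single punisher, the minimax theorem would give $v=v_1$ whatever the signals, so three players is the first case of interest.

\begin{example}\label{ex:pennies}
Each player chooses a sign. The team receives $1$ if its members agree with each other and differ from player $0$, and receives $0$ otherwise. After each stage, player $0$ sees the team's actions, and the team members see a common fair coin. Then $v_1=1/4$. But $v=1/2$, since the team can play the coin of the previous stage.

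The team does equally well by collecting coins for $m$ stages and playing them, in any fixed order, during the next $m$. It does worse if it plays some coin twice, because player $0$, knowing the strategy, can predict the second use. Thus an optimal strategy can contain an arbitrary permutation, and player $0$ has a means of checking that it is one. \qed
\end{example}

\subsection{Strategy Space}

In the \emph{strategy space} of \cite{HvdM}, a global state records the strategies in use as well as the agents' local states. The operator $D_{\{0,\sigma(1),\sigma(2)\}}$ of that paper describes what follows from player $0$'s observations together with the team's strategies. The order of the quantifiers in $v_N$ gives player $0$ exactly this information.

Say that $\Gamma$ is \emph{passive} if $Q$ does not depend on the action of player $0$. In a passive game, the joint distribution of all signals and all actions of the team is determined by $\sigma$. The \emph{informed reply} $\tau^\sigma$ plays, at each stage, an action minimizing the conditional expectation of the current payoff, given $\sigma$ and player $0$'s past signals.

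\begin{lemma}\label{lem:informed}
If $\Gamma$ is passive, then $\E_{\sigma,\tau^\sigma}g_s\le\E_{\sigma,\tau}g_s$ for all $\sigma$, $\tau$ and $s$.
\end{lemma}
\begin{proof}
Given player $0$'s signals before stage $s$, its action at stage $s$ is independent of the team's actions, whose conditional distribution does not depend on $\tau$. The informed reply minimizes against this distribution.
\end{proof}

\section{Storing Permutations in a Strategy}\label{sec:store}

Example~\ref{ex:pennies} lacks two things. Nothing forces the team to copy individual signals, as opposed to computing functions of many of them, and nothing relates one permutation to another. We first describe the problem to be encoded, and then supply both.

\subsection{Subgroup Tests}

A \emph{subgroup test} is a triple $T=(S,K,D)$, where $S$ is a finite nonempty set, $K$ is a finite subset of the free group on $S$, and $D:\{0,1\}^K\to[0,1]\cap\mathbb Q$. A choice of a permutation $\rho(a)$ of $[m]$ for each $a\in S$ extends to an action $\rho$ of the free group on $[m]$. Put
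\[
\mathrm{val}(T,\rho)=\frac1m\sum_{x\in[m]}D\big((\mathbf 1[\rho(w)x=x])_{w\in K}\big),
\qquad \sof(T)=\sup_{m,\rho}\mathrm{val}(T,\rho).
\]
The number $\sof(T)$ is the \emph{sofic value} of $T$. In \cite{AL1} a test is a rational distribution over finitely many $\{0,1\}$-valued functions of this kind; averaging them gives our $D$. We use the following result.

\begin{theorem}[\cite{AL1,AL2}]\label{thm:AL}
The halting problem is decidable with an oracle that, given a subgroup test $T$ and a rational $\eps>0$, returns a rational within $\eps$ of $\sof(T)$.
\end{theorem}

Fix a test $T$, and write $\iota$ for the identity of the free group. Adding words that $D$ ignores, we may assume that $K$ contains $\iota$ and $S$, and contains every suffix of each of its reduced words. A \emph{link} is a triple $e=(a,w,w')\in S\times K\times K$ with $w'=aw$. Let $L$ be the set of links. Every word of $K$ other than $\iota$ is joined to its longest proper suffix by a link, in one direction or the other.

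The data that we will extract from a strategy is an \emph{address system}: a family of maps $\pi_w:[N]\to[N]$, for $w\in K$. Intuitively, $\pi_w(s)$ is meant to be the image of $\pi_\iota(s)$ under $w$. The \emph{pattern} at stage $s$ is $\pat(s)=(\mathbf 1[\pi_w(s)=\pi_\iota(s)])_{w\in K}$. An address system can have two kinds of defect.
\begin{itemize}
\item A \emph{repeat} is a pair $(s,w)$ such that $\pi_w(s)=\pi_w(s')$ for some $s'<s$. A stage $s$ is \emph{clean} if no pair $(s,w)$ is a repeat. Each $\pi_w$ is injective on the clean stages.
\item A \emph{conflict} is a triple $(e,s,s')$, where $e=(a,w,w')$ is a link and $s,s'$ are clean stages, possibly equal, with $\pi_\iota(s)=\pi_w(s')$ and $\pi_a(s)\ne\pi_{w'}(s')$.
\end{itemize}
Write $\rep$ and $\con$ for the numbers of repeats and conflicts. These defects account for any amount by which an address system outperforms permutations.

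\begin{lemma}\label{lem:repair}
Every address system satisfies
\[\sum_{s=1}^N D(\pat(s))\le N\,\sof(T)+(|L|+1)\,\rep+\con.\]
\end{lemma}
\begin{proof}
Let $C$ be the set of clean stages, so that $N-|C|\le\rep$. For $a\in S$, the assignment $\pi_\iota(s)\mapsto\pi_a(s)$, for $s\in C$, is a partial injection. Extend it to a permutation $\rho(a)$ of $[N]$.

Call a stage $s'$ \emph{faithful} if it is clean and $\pi_{w'}(s')=\rho(a)\pi_w(s')$ for every link $(a,w,w')$. Suppose that a clean stage $s'$ violates this equation for the link $e$. If $\pi_w(s')=\pi_\iota(s)$ with $s\in C$, then $(e,s,s')$ is a conflict. Otherwise $\pi_w(s')\notin\pi_\iota(C)$, and by injectivity this happens for at most $N-|C|$ clean stages per link. So at most $(|L|+1)\rep+\con$ stages are not faithful, and each contributes at most $1$ to the sum.

At a faithful stage $s$, induction on the length of $w$ gives $\pi_w(s)=\rho(w)\pi_\iota(s)$ for all $w\in K$. Hence $D(\pat(s))$ is the summand of $\mathrm{val}(T,\rho)$ at the point $\pi_\iota(s)$. These points are distinct and $D\ge0$, so the faithful stages contribute at most $N\,\mathrm{val}(T,\rho)$.
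\end{proof}

\subsection{Recalling a Signal}

We next define a payoff that forces player $1$ to reproduce one of its signals verbatim.

The signals will be \emph{symbols}. A symbol consists of a sign $b_w$ for each $w\in K$, three signs $\ell_e,c_e,d_e$ for each $e\in L$, and one extra bit. We regard the signs as functions on the set $\Omega$ of symbols. Let $n=2^{|K|+3|L|}$, so that $|\Omega|=2n$, and put
\[
\gamma=\frac1{n(2n+1)},\qquad \kappa=\gamma^2 .
\]
Since $|K|\ge2$ and $|L|\ge1$, we have $n\ge32$ and $\gamma<1/2000$. Enumerate the $n$ vectors of signs, and let $\mu$ give the two symbols extending the $j$th vector the masses $j\gamma$ and $(2n+1-j)\gamma$. Under the probability distribution $\mu$, the signs are independent and uniform, and the masses of the symbols are distinct positive multiples of $\gamma$.

Let $\Omega_\bot=\Omega\cup\{\bot\}$, and let $\mathbf e_u$ be the unit vector of $\mathbb R^\Omega$ at $u$. Define $\Phi(u)=\mathbf e_u-\mu$ for $u\in\Omega$, and $\Phi(\bot)=0$. For $u\in\Omega$ and $y,z\in\Omega_\bot$, define
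\begin{align*}
\score(u,y)&=\tfrac12|\Phi(u)|^2-|\Phi(u)-\Phi(y)|^2,\\
\bet(u,z)&=\begin{cases}\mathbf 1[u=z]-\mu(z)-\kappa&\text{if }z\in\Omega,\\0&\text{if }z=\bot,\end{cases}\\
r(u,y,z)&=\frac{800}{\gamma}\Big(\score(u,y)-\frac2\kappa\,\bet(u,z)\Big).
\end{align*}
Intuitively, player $1$ names $u$ and player $2$ guesses it, under a quadratic scoring rule. Player $0$ may bet on $u$ at slightly unfavourable odds, which keeps the distribution of $u$ close to $\mu$.

The analysis uses the orthogonal decomposition of a function $f$ of independent finite-valued random variables $X_0,\ldots,X_N$, with values in a Euclidean space \cite[Section 8.3]{OD}. We have $f=\sum_{I\subseteq\{0,\ldots,N\}}f_I$, where $f_I$ depends only on the variables indexed by $I$, and has mean zero in each of them when the others are fixed. The $f_I$ are orthogonal for the norm $\|f\|^2=\E|f|^2$. Conditioning on the variables indexed by $M$ retains exactly the terms with $I\subseteq M$.

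Given an $\Omega$-valued function $U$ of these variables, take $f=\mathbf e_U$, and put
\[
\alpha_t=\|f_{\{t\}}\|^2\quad(t\in[N]),\qquad W=\|f_{\{0\}}\|^2+\sum_{|I|\ge2}\|f_I\|^2 .
\]
The following is a version of the Friedgut--Kalai--Naor theorem \cite{FKN}; see \cite{JOW} for extensions to sums of independent variables. We include a proof in the form that we need.

\begin{lemma}\label{lem:fkn}
If $\sum_t\alpha_t\ge1/2$ and $W<1/216$, then there are $t\in[N]$ and a function $\varphi$ such that $\Pr(U\ne\varphi(X_t))\le36W$.
\end{lemma}
\begin{proof}
For $J\subseteq\{0,\ldots,N\}$, let $d(J)$ be the probability that $U$ changes when the variables in $J$ are resampled. Distinct unit vectors $\mathbf e_u$ are at squared distance $2$, so orthogonality gives $d(J)=\sum_{I\cap J\ne\emptyset}\|f_I\|^2$. We claim that, for $J^c$ the complement of $J$,
\begin{equation}\label{eq:split}
d(J)\,d(J^c)\le6W.
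\end{equation}
Let $x,x',x''$ be samples of the variables in $J$, and $y,y',y''$ samples of the others, all independent. Put
\[
\partial(x,x';y,y')=f(x,y)-f(x',y)-f(x,y')+f(x',y').
\]
Only the $f_I$ with $I$ meeting both $J$ and $J^c$ survive in this expression, and the surviving terms are orthogonal. Hence $\E|\partial|^2\le4W$. As $\partial$ is an integer vector with coordinate sum zero, $\partial\neq0$ implies $|\partial|^2\ge2$. Thus $\Pr(\partial\ne0)\le2W$.

The events $U(x,y'')\ne U(x',y'')$ and $U(x'',y)\ne U(x'',y')$ are independent, with probabilities $d(J)$ and $d(J^c)$. Suppose that both occur, and that $\partial(x,x';y,y'')$ and $\partial(x,x'';y,y')$ both vanish. Then $U(x,y)$ differs from both $U(x',y)$ and $U(x,y')$, so the coordinate $U(x,y)$ of $\partial(x,x';y,y')$ is positive. Whenever both events occur, therefore, one of three copies of $\partial$ is nonzero. This proves (\ref{eq:split}).

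If every $\alpha_t$ were at most $1/6$, we could add indices to $J$ until their $\alpha_t$ first summed to at least $1/6$. This sum would be below $1/3$, leaving more than $1/6$ outside $J$. Then $d(J)d(J^c)\ge1/36$, contrary to (\ref{eq:split}). So some $\alpha_t$ exceeds $1/6$, and (\ref{eq:split}) with $J=\{t\}$ gives $d(J^c)\le36W$. By averaging, we can fix the resampled values of the variables other than $X_t$ so that $U$ changes with probability at most $36W$. This defines $\varphi$.
\end{proof}

Now let $X_1,\ldots,X_N$ be independent with distribution $\mu$. Independently for each $t$, let $Y_t$ be $X_t$ or $\bot$, each with probability $1/2$. Let $R$ and $R'$ be finite-valued random variables, independent of these and of each other. Note that
\begin{equation}\label{eq:honest}
\E\,\score(X_t,Y_t)=0,
\end{equation}
because $\score(u,u)=-\score(u,\bot)$. Every other way of choosing the first argument can be penalized in proportion to its distance from a copy.

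\begin{lemma}\label{lem:recall}
Let $U\in\Omega$ be a function of $R,X_1,\ldots,X_N$, and let $V\in\Omega_\bot$ be a function of $R',Y_1,\ldots,Y_N$. There are $t\in[N]$ and $z\in\Omega_\bot$ such that
\[\E\,r(U,V,z)\le-\Pr(U\ne X_t).\]
\end{lemma}
\begin{proof}
Let $\nu$ be the distribution of $U$. Suppose first that $\nu(z)\ge\mu(z)+2\kappa$ for some $z\in\Omega$. Then $\E\,\bet(U,z)\ge\kappa$. Also $\score\le1$, since $|\Phi(u)|^2\le2$. So $\E\,r(U,V,z)\le-800/\gamma$, and any $t$ will do.

Assume from now on that $\nu(u)<\mu(u)+2\kappa$ for all $u\in\Omega$, and take $z=\bot$. We need a $t$ with
\begin{equation}\label{eq:goal}
\E\,\score(U,V)\le-\frac\gamma{800}\Pr(U\ne X_t).
\end{equation}
The total variation distance $\Delta$ between $\nu$ and $\mu$ satisfies $\Delta\le4n\kappa\le\gamma$ and $|\nu-\mu|^2\le2\Delta^2$.

Decompose $f=\mathbf e_U$ as above, with $X_0=R$. The function $\Phi(U)$ has the same components as $f$, except that its constant term is $\nu-\mu$. Let $M=\{t:Y_t\ne\bot\}$. Given $M$ and $R'$, the vector $\Phi(V)$ depends only on the variables indexed by $M$. Since conditional expectation minimizes squared error,
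\[
\E|\Phi(U)-\Phi(V)|^2\ \ge\ \sum_{I\ne\emptyset}\Pr(I\not\subseteq M)\,\|f_I\|^2\ \ge\ \frac12\sum_t\alpha_t+\frac34W .
\]
On the other hand, $\E|\Phi(U)|^2=|\nu-\mu|^2+\sum_t\alpha_t+W$. Therefore
\begin{equation}\label{eq:spectral}
\E\,\score(U,V)\le\Delta^2-W/4 .
\end{equation}
If $W>\gamma/100$, the right hand side is at most $\gamma^2-\gamma/400\le-\gamma/800$, and (\ref{eq:goal}) holds for any $t$.

Suppose that $W\le\gamma/100$. Each $\nu(u)$ is below $2n\gamma+2\kappa<1/4$, so $\sum_t\alpha_t=1-|\nu|^2-W\ge1/2$. Lemma~\ref{lem:fkn} gives $t$ and $\varphi:\Omega\to\Omega$ with $\Pr(U\ne\varphi(X_t))\le36W\le0.36\gamma$. For every $u$ it follows that
\[
\Pr(\varphi(X_t)=u)<\mu(u)+2\kappa+0.36\gamma<\mu(u)+\gamma .
\]
Both $\Pr(\varphi(X_t)=u)$ and $\mu(u)$ are multiples of $\gamma$, so the first is at most the second. Both sum to $1$ over $u$, so they are equal. Thus $\varphi$ is onto, hence a bijection, and it preserves masses. As the masses are distinct, $\varphi$ is the identity.

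Writing $\eps=\Pr(U\ne X_t)$, we now have $\Delta\le\eps\le36W\le1/288$. By (\ref{eq:spectral}), the expected score is at most $\eps^2-\eps/144\le-\eps/288$, which gives (\ref{eq:goal}).
\end{proof}

\subsection{The Game of a Test}

It remains to make repeats and conflicts visible to player $0$. For a link $e$, define two further signs of a symbol by
\[
p_e=\max(c_e,d_e),\qquad p'_e=\max(c_e,-d_e).
\]
Each has mean $1/2$, and their product is $c_e$. Thus $p_e(X_t)\,p'_e(X_{t'})$ has mean $0$ if $t=t'$, and mean $1/4$ otherwise. Here it is a \emph{mismatch} of addresses that creates a bias, which is what we need in order to detect a conflict.

The \emph{audit signs} of a tuple $u=(u_w)_{w\in K}$ of symbols are
\[
H_w=b_w(u_w),\qquad H_e=\ell_e(u_\iota)\,p_e(u_a),\qquad H'_e=\ell_e(u_w)\,p'_e(u_{w'}),
\]
the first for each $w\in K$, and the other two for each link $e=(a,w,w')$. Choose a rational $\eta\in(0,1)$ with
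\begin{equation}\label{eq:eta}
\Big(\frac{1+\eta}{1-\eta}\Big)^{|K|+4|L|}\le1+\kappa .
\end{equation}
Let $\hat D$ be the multilinear polynomial that agrees with $D$ on $\{0,1\}^K$, and put
\[
\test(u)=\hat D\big((b_w(u_\iota)\,b_w(u_w))_{w\in K}\big).
\]
If $u_w=X_{t_w}$ for fixed indices $t_w$, then the arguments of $\hat D$ are independent, with means $\mathbf 1[t_w=t_\iota]$. By multilinearity,
\begin{equation}\label{eq:unbiased}
\E\,\test\big((X_{t_w})_{w\in K}\big)=D\big((\mathbf 1[t_w=t_\iota])_{w\in K}\big).
\end{equation}
Finally, let $B=\max_u|\test(u)|$, $\lambda=|L|+4$ and $\Lambda=2B+4\lambda(|K|+|L|)$.

The game $\Gamma_T$ has the following components.
\begin{itemize}
\item \emph{Actions.} Player $1$ chooses $u\in\Omega^K$, and player $2$ chooses $y\in\Omega_\bot^K$. Player $0$ chooses $z\in\Omega_\bot^K$, together with \emph{stakes} $\theta_w,\theta_e,\theta'_e,\theta''_e\in\{-1,0,1\}$ for all $w\in K$ and $e\in L$.
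\item \emph{Signals.} After stage $s$, player $1$ receives a fresh symbol $X_s$ drawn from $\mu$. Player $2$ receives $Y_s$, which is $X_s$ or $\bot$, each with probability $1/2$. Player $0$ receives a \emph{noisy copy} of each audit sign of $u$, namely its product with an independent random sign of mean $\eta$.
\item \emph{Payoff.} The team receives
\[
g=\test(u)-\lambda\,\audit(u,\theta)+\Lambda\sum_{w\in K}r(u_w,y_w,z_w),
\]
where
\[
\audit(u,\theta)=\frac1\eta\sum_{w\in K}\theta_wH_w+\frac1\eta\sum_{e\in L}(\theta_eH_e+\theta'_eH'_e)+\sum_{e\in L}\theta''_eH_eH'_e .
\]
\end{itemize}
This game is passive, and can be computed from $T$. The team's signals do not depend on any actions, so its members cannot communicate. We write $H(s)$ for the audit signs at stage $s$.

\section{Computing the Minmax}\label{sec:compute}

We begin with an upper bound, which applies to all games.

\begin{propn}\label{prop:upper}
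The set of pairs $(\Gamma,q)$, with $q$ rational and $v(\Gamma)>q$, is recursively enumerable. Hence $v(\Gamma)$ can be approximated to any given accuracy with an oracle for the halting problem.
\end{propn}
\begin{proof}
The expected payoff over $N$ stages is a rational polynomial in the finitely many probabilities that specify the strategies. So $v_N(\Gamma)$ can be approximated by searching a grid. We have $v(\Gamma)>q$ iff $v_N(\Gamma)>q$ for some $N$. The second claim follows by bisection.
\end{proof}

For the lower bound, we determine the value of $\Gamma_T$. One direction says that the team can store any action of the free group in its strategies, without giving player $0$ a profitable bet.

\begin{propn}\label{prop:complete}
For every action $\rho$ on a set $[m]$ there is a pair $\sigma$ of strategies in $\Gamma_T$ such that, for all $\tau$, all $k\ge1$ and all $x\in[m]$,
\[
\E_{\sigma,\tau}\,g_{km+x}\ \ge\ D\big((\mathbf 1[\rho(w)x=x])_{w\in K}\big).
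\]
\end{propn}
\begin{proof}
In the first $m$ stages the team plays fixed actions. For $s=km+x$ with $k\ge1$, put $\pi_w(s)=(k-1)m+\rho(w)x$. At stage $s$, player $1$ plays $u_w=X_{\pi_w(s)}$ and player $2$ plays $y_w=Y_{\pi_w(s)}$, for each $w$. These signals were received in the preceding block of $m$ stages. Each $\pi_w$ is a bijection from the stages after $m$ onto the positive integers.

By (\ref{eq:unbiased}), the expectation of $\test(u)$ is the claimed lower bound. By (\ref{eq:honest}), each score has expectation zero. It remains to consider the terms that depend on the action of player $0$.

\emph{The stakes.} We claim that all audit signs, at all stages after $m$, are independent and uniform. Distinct words and links use distinct signs of the symbols, so each can be considered separately. For $H_w$ the claim follows from the injectivity of $\pi_w$.

Consider a link $e=(a,w,w')$. Let $t\mapsto at$ be the permutation of the positive integers that acts as $\rho(a)$ on each block. Then $\pi_a(s)=a\pi_\iota(s)$ and $\pi_{w'}(s)=a\pi_w(s)$. So the signs $H_e(s)$ and $H'_e(s)$, over all $s>m$, list exactly once each entry of the pairs
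\[
\big(\ell_e(X_t)\,p_e(X_{at}),\ \ \ell_e(X_t)\,p'_e(X_{at})\big),\qquad t\ge1 .
\]
The product of the two entries is the uniform sign $c_e(X_{at})$, and the factor $\ell_e(X_t)$ makes the first entry uniform and independent of this product. Each pair is therefore uniform. Distinct pairs depend on disjoint sets of independent signs, which proves the claim.

It follows that $H(s)$ is uniform and independent of player $0$'s action at stage $s$. Hence $\audit(u,\theta)$ has expectation zero.

\emph{The bets.} A symbol $X_t$ enters at most $|K|+4|L|$ audit signs in the entire play. With the other symbols fixed, changing $X_t$ thus multiplies the probability of any finite sequence of signals of player $0$ by at most $1+\kappa$, by (\ref{eq:eta}). The same holds after averaging over the other symbols. By Bayes' rule, the probability that $X_t=z$, given player $0$'s history, is at most $(1+\kappa)\mu(z)\le\mu(z)+\kappa$. So each $\bet(u_w,z_w)$ has expectation at most zero, and it enters $g$ with a negative coefficient.
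\end{proof}

For the other direction, player $0$ reads an address system from the team's strategies, and places a stake on each of its defects.

\begin{propn}\label{prop:sound}
For every pair $\sigma$ of strategies in $\Gamma_T$ and every $N$,
\[\sum_{s=1}^N\E_{\sigma,\tau^\sigma}\,g_s\le N\,\sof(T).\]
\end{propn}
\begin{proof}
By Lemma~\ref{lem:informed}, it suffices to exhibit some strategy of player $0$, depending on $\sigma$ and $N$, that achieves this bound.

Let each team member draw in advance an action for each of its finitely many histories of length less than $N$. Call these draws $R$ and $R'$. The component $U_{s,w}$ of player $1$'s action at stage $s$ is then a function of $R,X_1,\ldots,X_N$. The corresponding component $V_{s,w}$ of player $2$'s action is a function of $R',Y_1,\ldots,Y_N$. Lemma~\ref{lem:recall} supplies an index $\pi_w(s)\in[N]$ and a bet $z_{s,w}$. These depend on $\sigma$, but not on the course of play. The maps $\pi_w$ form an address system. Put
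\[
\eps_s=\sum_{w\in K}\Pr(U_{s,w}\ne X_{\pi_w(s)}),\qquad \mathcal E=\sum_{s=1}^N\eps_s .
\]
Player $0$ plays $z_w=z_{s,w}$ at stage $s$. The terms of $g$ involving $r$ then have total expectation at most $-\Lambda\mathcal E$.

Call $(X_{\pi_w(s)})_{w\in K}$ the \emph{ideal} action at stage $s$. Player $1$ departs from it with probability at most $\eps_s$. By (\ref{eq:unbiased}) and Lemma~\ref{lem:repair}, the terms $\test(u)$ have total expectation at most
\begin{equation}\label{eq:test}
N\,\sof(T)+(|L|+1)\rep+\con+2B\mathcal E .
\end{equation}

We now specify the stakes; those not mentioned are zero. We use two facts. First, the noise is independent of the team's actions. So if the noisy copy of an earlier audit sign is staked on a current one, the expected contribution to $\audit$ is the expected product of the two true signs, the factors $\eta$ and $1/\eta$ cancelling. Second, the expected product of audit signs at stages $s$ and $s'$ is within $2(\eps_s+\eps_{s'})$ of its value for the ideal actions.

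\emph{Repeats.} For a repeat $(s,w)$, let $s'$ be the latest earlier stage with $\pi_w(s')=\pi_w(s)$. At stage $s$, let $\theta_w$ be the noisy copy of $H_w(s')$. For the ideal actions $H_w(s')H_w(s)=1$, so this contributes at least $1-2(\eps_s+\eps_{s'})$. For fixed $w$, a stage occurs at most once as $s$ and at most once as $s'$. The repeats therefore contribute at least $\rep-4|K|\mathcal E$.

\emph{Conflicts.} Let $(e,s,s')$ be a conflict, with $e=(a,w,w')$.
\begin{enumerate}
\item If $s<s'$, then at stage $s'$ let $\theta'_e$ be the noisy copy of $H_e(s)$.
\item If $s>s'$, then at stage $s$ let $\theta_e$ be the noisy copy of $H'_e(s')$.
\item If $s=s'$, then at stage $s$ let $\theta''_e=1$.
\end{enumerate}
For fixed $e$, each of $s$ and $s'$ determines the other, since both are clean. So no stake is specified twice. In each case the expected contribution is $\E[H_e(s)H'_e(s')]$. For the ideal actions, the factors $\ell_e$ cancel because $\pi_\iota(s)=\pi_w(s')$. What remains is $p_e(X_{\pi_a(s)})\,p'_e(X_{\pi_{w'}(s')})$, which has mean $1/4$ because its two indices differ. The conflicts therefore contribute at least $\con/4-4|L|\mathcal E$.

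Putting these estimates together with (\ref{eq:test}), the expected total payoff is at most
\begin{multline*}
N\,\sof(T)+(|L|+1-\lambda)\,\rep+(1-\lambda/4)\,\con\\
+\big(2B+4\lambda(|K|+|L|)-\Lambda\big)\,\mathcal E .
\end{multline*}
By the choice of $\lambda$ and $\Lambda$, none of the last three terms is positive.
\end{proof}

For $\delta\in(0,1)$, let $v^\delta(\Gamma)=\sup_\sigma\inf_\tau\,(1-\delta)\sum_{s\ge1}\delta^{s-1}\E_{\sigma,\tau}g_s$ be the discounted value. The two propositions identify the long-run value under both criteria.

\begin{theorem}\label{thm:main}
From a subgroup test $T$ one can compute a passive three-player game $\Gamma_T$ such that
\[v(\Gamma_T)=\lim_{\delta\to1}v^\delta(\Gamma_T)=\sof(T).\]
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} gives $v_N\le\sof(T)$ for all $N$. It also gives $v^\delta\le\sof(T)$, since a discounted payoff is a convex combination of the $N$-stage averages and $\tau^\sigma$ does not depend on $N$.

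Conversely, fix an action $\rho$ on $[m]$. After the first $m$ stages, the lower bounds of Proposition~\ref{prop:complete} are periodic with mean $\mathrm{val}(T,\rho)$. Since $g$ is bounded, both $\lim_Nv_N$ and $\liminf_{\delta\to1}v^\delta$ are at least $\mathrm{val}(T,\rho)$. Now take the supremum over $\rho$.
\end{proof}

We can now state the degree of unsolvability of the minmax.

\begin{cor}\label{cor:approx}
Approximating $v(\Gamma)$ to within $\eps$, given a three-player game $\Gamma$ and a rational $\eps>0$, is Turing equivalent to the halting problem. No algorithm approximates $v(\Gamma)$ to within $1$ for all such games with integer payoffs.
\end{cor}
\begin{proof}
The first claim combines Proposition~\ref{prop:upper} with Theorems~\ref{thm:AL} and~\ref{thm:main}. For the second, multiply $g$ by an integer that exceeds $1/\eps$ and clears its denominators. This multiplies the value by the same integer.
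\end{proof}

In particular, there is no computable bound on the number of stages that the team needs in order to come within $\eps$ of the value. Nor can the value be expressed, effectively in $\Gamma$, as the maximum of a computable continuous function over a rational polytope. This excludes maximizing a combination of expected payoffs and entropies over all distributions on alphabets of computably bounded size.

The result carries over to equilibria of games in which each player has its own payoff function.

\begin{cor}\label{cor:eq}
For a three-player game with signals and individual rational payoffs, let $\underline u(\delta)$ be the infimum of player $0$'s payoffs in Nash equilibria of the $\delta$-discounted game. No algorithm approximates $\lim_{\delta\to1}\underline u(\delta)$ to a given accuracy, even on games for which this limit exists.
\end{cor}
\begin{proof}
In $\Gamma_T$, give player $0$ the payoff $-g$ and the other players the payoff $0$. A profile is an equilibrium just when player $0$ plays a best reply, and by Lemma~\ref{lem:informed} every $\sigma$ has a best reply $\tau^\sigma$. Hence $\underline u(\delta)=-v^\delta(\Gamma_T)$, which tends to $-\sof(T)$. Apply Theorem~\ref{thm:AL}.
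\end{proof}

Theorem~\ref{thm:AL} is deep, resting on a strengthening of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}. Since our reduction is exact, undecidability of the threshold problem can be obtained without it. We need only Berger's theorem \cite{Berger}, that it is undecidable whether a finite set of Wang tiles tiles the plane.

\begin{cor}\label{cor:tiles}
It is undecidable whether a given three-player game has $v(\Gamma)\ge1$.
\end{cor}
\begin{proof}
Given a set of tiles, take generators $a_1,a_2$ and a generator $h_j$ for each tile $j$. Say that a point \emph{carries} $j$ if $h_j$ fixes it. A point $x$ \emph{passes} if $a_1a_2x=a_2a_1x$, each of $x$, $a_1x$ and $a_2x$ carries exactly one tile, and the tiles at $a_1x$ and $a_2x$ fit to the right of and above the tile at $x$, respectively. Passing depends only on which of the words $a_1^{-1}a_2^{-1}a_1a_2$, $h_j$ and $a_i^{-1}h_ja_i$ fix $x$. So it defines a $\{0,1\}$-valued test $T$. By Theorem~\ref{thm:main}, it suffices to show that $\sof(T)=1$ iff the plane can be tiled.

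Given a tiling of an $m\times m$ square, let $a_1,a_2$ act by the unit translations on $(\mathbb Z/m\mathbb Z)^2\times\{0,1\}$. Let $h_j$ fix the two points over each cell with tile $j$, and swap the two points over every other cell. All points outside the last row and column pass. So a tiling of the plane gives $\sof(T)\ge1-2/m$ for all $m$.

Conversely, if $\sof(T)=1$, then for each $m$ there is an action in which a fraction less than $1/m^2$ of the points fail. For some $x$, all the points $x_{i,k}=a_1^ia_2^kx$ with $0\le i,k<m$ then pass. We have $a_1x_{i,k}=x_{i+1,k}$, and induction on $i$ gives $a_2x_{i,k}=x_{i,k+1}$. The tiles that these points carry thus tile an $m\times m$ square. By compactness, the plane can be tiled.
\end{proof}

\section{Conclusion}\label{sec:concl}

We finish by placing the construction among earlier work, and noting what it leaves open.

With Huang and van der Meyden \cite{HvdM} we share the treatment of a strategy as a persistent part of the state, which can hold addresses and be known to other agents. Their strategies are memoryless and their model checking problems are decidable, and we use none of their theorems. The independence claim in Proposition~\ref{prop:complete} is a probabilistic relative of the properties they discuss in connection with nondeducibility on strategies \cite{WJ}: an observer who knows the strategies still cannot predict the next audit signs.

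Gathering randomness in one block of stages and spending it in the next is a standard technique in repeated games \cite{GV,GT}. The formula of \cite{GT} applies when the team members observe each other. In $\Gamma_T$ they do not, and player $2$ has only an erased copy of player $1$'s signals. This is what makes copying the only optimal behaviour. The bound (\ref{eq:spectral}) is a form of Witsenhausen's tensorization of maximal correlation \cite{Wit}. For a single pair of outputs, simulating a distribution from correlated sources without communication is decidable up to any given error \cite{GKS}. In our game the difficulty comes from constraints relating the outputs at different stages.

Long-run values of partially observed Markov decision processes have long been known to be inapproximable \cite{MHC}. Those reductions keep the computation in a hidden state, which a repeated game lacks. Closer to our setting are the results of Li \cite{Li} and of K\"uhne and Yashfe \cite{KY}, who encode groups in random variables to prove undecidability for conditional independence implication and, in Li's case, network coding. These concern exact constraints. The linear error bound of Lemma~\ref{lem:recall} is what lets us preserve a numerical value, and so transfer the inapproximability theorem of \cite{AL1,AL2}.

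Several restricted versions of the problem are not covered by our results. The construction needs private signals, and it needs player $0$ not to observe its payoffs. We do not know whether the minmax is computable under public monitoring, or when payoffs are observed. The range of payoffs in $\Gamma_T$ grows with $T$, so approximation to a fixed accuracy for payoffs in $[0,1]$ also remains open. Finally, our results show that no single algorithm handles all games. It would be interesting to find one game whose minmax level is an uncomputable real number.

\begin{thebibliography}{99}
\bibitem{Berger} R. Berger. The undecidability of the domino problem. \emph{Memoirs of the AMS}, 66, 1966.
\bibitem{Myth} C. Borgs, J. Chayes, N. Immorlica, A. T. Kalai, V. Mirrokni, and C. Papadimitriou. The myth of the folk theorem. \emph{Games and Economic Behavior}, 70:34--43, 2010.
\bibitem{AL1} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick. The Aldous--Lyons conjecture I: Subgroup tests. arXiv:2408.00110.
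\bibitem{AL2} L. Bowen, M. Chapman, and T. Vidick. The Aldous--Lyons conjecture II: Undecidability. arXiv:2501.00173.
\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Advances in Applied Mathematics}, 29:427--437, 2002.
\bibitem{FM} D. Fudenberg and E. Maskin. The folk theorem in repeated games with discounting or with incomplete information. \emph{Econometrica}, 54:533--554, 1986.
\bibitem{GKS} B. Ghazi, P. Kamath, and M. Sudan. Decidability of non-interactive simulation of joint distributions. In \emph{Proc. FOCS}, 2016.
\bibitem{GH} O. Gossner and J. H\"orner. When is the lowest equilibrium payoff in a repeated game equal to the minmax payoff? \emph{Journal of Economic Theory}, 145:63--84, 2010.
\bibitem{GT} O. Gossner and T. Tomala. Secret correlation in repeated games with imperfect monitoring. \emph{Mathematics of Operations Research}, 32:413--424, 2007.
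\bibitem{GV} O. Gossner and N. Vieille. How to play with a biased coin? \emph{Games and Economic Behavior}, 41:206--226, 2002.
\bibitem{HvdM} X. Huang and R. van der Meyden. An epistemic strategy logic. arXiv:1409.2193.
\bibitem{JOW} J. Jendrej, K. Oleszkiewicz, and J. O. Wojtaszczyk. On some extensions of the FKN theorem. \emph{Theory of Computing}, 11:445--469, 2015.
\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{KY} L. K\"uhne and G. Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465.
\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Transactions on Information Theory}, 69, 2023.
\bibitem{MHC} O. Madani, S. Hanks, and A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence}, 147:5--34, 2003.
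\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RT04} J. Renault and T. Tomala. Communication equilibrium payoffs in repeated games with imperfect monitoring. \emph{Games and Economic Behavior}, 49:313--344, 2004.
\bibitem{RT11} J. Renault and T. Tomala. General properties of long-run supergames. \emph{Dynamic Games and Applications}, 1:319--350, 2011.
\bibitem{Wit} H. S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM Journal on Applied Mathematics}, 28:100--113, 1975.
\bibitem{WJ} J. T. Wittbold and D. M. Johnson. Information flow in nondeterministic systems. In \emph{Proc. IEEE Symposium on Security and Privacy}, pages 144--161, 1990.
\end{thebibliography}

\end{document}
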